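\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\zz}{\mathbf{Z}}
\newcommand{\qq}{\mathbf{Q}}
\newcommand{\ga}{g_{\mathrm{alg}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Seifert forms and the topological four--genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every Seifert matrix of a knot or link is realized by a knot or link whose topological four--genus equals its algebraic genus, as conjectured by Feller and Lewark. For a knot Seifert matrix $V$ with nontrivial Alexander polynomial and any $\eps>0$, there is an infinite linearly independent family of knots with Seifert matrix $V$ in which every linear combination has four--genus at least $1-\eps$ times the largest value its Seifert form allows. The corresponding statement with $\eps=0$ is false.

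\medskip\noindent
{\bf AMS Classification}\quad 57K10; 57N70

\noindent
{\bf Keywords}\quad Concordance, Seifert matrix, four--genus, algebraic genus
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

By Freedman's theorem \cite{fq}, a Seifert matrix with trivial Alexander polynomial determines a single topological concordance class. Livingston \cite{liv} showed that most other Seifert matrices are shared by infinitely many non--concordant knots; his hypothesis is that some prime power branched cover has nontrivial first homology. Kim \cite{k1} weakened the hypothesis to $\Delta(t)\ne1$, and for algebraically slice forms he later made the knots linearly independent \cite{k2}. Versions that also fix higher order Alexander invariants appear in \cite{ck}.

These results do not say how far apart such knots can be. Distance in the concordance group is measured by $g_4$, the least genus of a connected, oriented, locally flat surface in $B^4$ bounded by a given knot or oriented link. Freedman's theorem limits this distance, as follows. Let $\Lambda=\zz[t,t^{-1}]$, and for a square integer matrix $V$ put
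\[\Psi_V=tV-V^T.\]
Call $V$ \emph{Alexander trivial} if $\Psi_V$ is invertible over $\Lambda$. Let $V$ be the Seifert matrix of a connected Seifert surface for a link $L$ with $r$ components. The \emph{algebraic genus} $\ga(L)=\ga(V)$ is the least $h$ for which $V$ is S--equivalent to a matrix with an Alexander trivial upper left block and $2h+r-1$ further rows. Feller and Lewark \cite[Theorem 1, Proposition 10]{fl1} introduced this invariant and proved that
\begin{equation}\label{upper}
g_4(L)\le g_{\zz}(L)\le \ga(L),
\end{equation}
where $g_\zz$ is defined like $g_4$, using only surfaces whose complement has fundamental group $\zz$. Our main theorem shows that this upper bound is nearly attained on an entire subgroup of the concordance group.

\begin{theorem}\label{main}
Let $V$ be a Seifert matrix of a knot and let $\eps>0$. There are knots $K_1,K_2,\ldots$, each with Seifert matrix $V$, such that every sum $K=a_1K_1\#\cdots\#a_mK_m$ with $a_i\in\zz$ satisfies
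\[(1-\eps)\,\ga(K)\le g_4(K)\le\ga(K).\]
In particular $g_4(K)=\ga(K)$ whenever $\ga(K)<1/\eps$.
\end{theorem}

\begin{corollary}\label{cor}
If $V$ is a Seifert matrix of a knot with nontrivial Alexander polynomial, then there are infinitely many knots $K_i$ with Seifert matrix $V$, linearly independent in the topological concordance group, such that
\[g_4(K_i)=\ga(V)\quad\text{and}\quad g_4(K_i\#-K_j)=\ga(V\oplus-V)\ \text{ for } i\ne j.\]
By \eqref{upper}, neither value can be exceeded.
\end{corollary}

Three further results complete the picture. First, the error term in Theorem \ref{main} cannot be removed, even for the multiples of one knot.

\begin{theorem}\label{sharp}
Every knot $K$ with Seifert matrix $\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$ satisfies $g_4(nK)<n=\ga(nK)$ for all sufficiently large $n$.
\end{theorem}

Thus the stable four--genera \cite{liv2} of the knots with this Seifert matrix have supremum $1$, and the supremum is not attained.

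Second, we determine all four--genera that occur with a given knot Seifert matrix, and the largest one in the case of links. For a knot Seifert matrix $V$ of size $2\gamma$, Taylor's invariant $g_T(V)$ is $\gamma$ minus the largest rank of a subgroup on which $V$ vanishes \cite{ta}.

\begin{theorem}\label{range}
\textup{(a)} Every Seifert matrix $V$ of a link is a Seifert matrix of some link $L$ with $g_4(L)=\ga(V)$.

\textup{(b)} If $V$ is a Seifert matrix of a knot, the values of $g_4$ on knots with Seifert matrix $V$ are exactly the integers $h$ with $g_T(V)\le h\le\ga(V)$.
\end{theorem}

Part (a) proves a conjecture of Feller and Lewark \cite[Question B]{fl1}. Using Livingston's construction and Gilmer's bound \cite{gi}, they had realized each knot Seifert matrix by a knot with $g_4\ge r_d/(2d-2)$ for all prime powers $d$, where $r_d$ is the least number of generators of the first homology of the $d$--fold branched cover. That bound never gives more than $g_4\ge1$ when the Alexander module is cyclic.

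Third, the lower bounds above all come from the following inequality, which holds for arbitrary surfaces.

\begin{theorem}\label{key}
Let a link $L$ bound a connected, oriented, locally flat surface $\Sigma\subset B^4$ of genus $g$. If the image of
\[H_1(S^3-L;\Lambda)\to H_1(B^4-\Sigma;\Lambda)\]
is generated over $\Lambda$ by $s$ elements, then $\ga(L)\le g+s$. In particular, $g_\zz(L)=\ga(L)$ for every link $L$.
\end{theorem}

The last equality was also conjectured in \cite[Question A]{fl1}. It was proved for knots in \cite{fl2}, and $g_\zz$ was characterized for boundary links in \cite{fpp}.

Our examples are built as in \cite{liv}, by knotting the bands of a Seifert surface. We study them with the amenable $L^2$--signatures of Cha and Orr \cite{co,c2}, as Kim did in \cite{k2}. The idea of using knots whose signatures exceed the Cheeger--Gromov bound is due to Cochran and Teichner \cite{ct}, and $L^2$--signatures were used to bound the four--genus in \cite{c1,cmp}. The new points are that signatures at all primes together control the image of the \emph{integral} Alexander module, and that this image controls $\ga$.

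\medskip
{\bf Remark}\quad Four--manifolds are topological and oriented, and surfaces in them are locally flat, so they have normal bundles \cite[Section 9.3]{fq}. Our lower bounds and the linear independence therefore hold smoothly as well. Seifert surfaces are connected, and $-K$ is the reversed mirror image of $K$, with Seifert matrix $-V$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems \ref{main} and \ref{range}}

In this section we assume Theorem \ref{key}, whose proof occupies the next two sections.

Let $\Sigma\subset B^4$ be a connected oriented surface of genus $g$ bounded by a link $L$. Write $X_L$ and $W$ for the exteriors of $L$ and $\Sigma$. By Alexander duality $H_1(W)=\zz$, generated by a meridian, and $H_2(W)\cong H_1(\Sigma)$. Coefficients in $\Lambda$ refer to the infinite cyclic cover. Trivialize the normal bundle of $\Sigma$ so that $H_1(\Sigma\times\mathrm{pt})\to H_1(W)$ is zero. On $L$ this gives the framing induced by a Seifert surface. Hence
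\[\partial W=Y_g(L):=X_L\cup(\Sigma\times S^1)\]
depends only on $L$ and $g$. Put
\[M=H_1(W;\Lambda),\qquad I=\operatorname{im}\bigl(H_1(X_L;\Lambda)\to M\bigr).\]

Every maximal ideal $\mm\subset\Lambda$ has finite residue field. By the Artin--Rees lemma, $I\cap\mm^kM\subset\mm I$ for some $k$. Fix such a $k$ and let $A(\mm)=M/\mm^kM$. Then
\begin{equation}\label{ar}
A(\mm)\text{ has prime power order, and the image of $I$ in $A(\mm)$ surjects onto }I/\mm I.
\end{equation}

For a closed oriented 3--manifold $Y$ and a homomorphism $\phi\colon\pi_1(Y)\to\Gamma$, let $\rho(Y,\phi)$ be the Cheeger--Gromov invariant. We use the following facts.

\begin{itemize}
\item[(R1)] If $Y=\partial Z$ and $\phi$ extends over the compact 4--manifold $Z$, then $\rho(Y,\phi)=\sign^{(2)}_\Gamma(Z)-\sign(Z)$. For disconnected $Y$ the left side is summed over the components. Enlarging $\Gamma$ does not change $\rho$. See \cite{cot,c3}.

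\item[(R2)] For fixed $Y$, $|\rho(Y,\phi)|$ is bounded independently of $\Gamma$ and $\phi$ \cite{chg}. If $Y$ is 0--surgery on a link with crossing number $c$, then $c_0c$ is such a bound, where $c_0=69713280$ \cite[Theorem 1.9]{c3}.

\item[(R3)] If $\Gamma=A\rtimes\zz$ with $A$ a finite abelian $p$--group, then the $L^2$--Betti numbers of a $\Gamma$--cover of a finite complex are at most the mod $p$ Betti numbers of the complex. See \cite[Theorem 6.6, Lemma 6.8]{co} and \cite[Theorem 3.11]{c2}.

\item[(R4)] If $M_J$ is 0--surgery on a knot $J$ and $\phi$ has cyclic image of finite order $d$, then $\rho(M_J,\phi)$ is the average of the Levine--Tristram signature of $J$ over the $d$th roots of unity \cite[Lemma 8.7]{co}.
\end{itemize}

Let $C(L,g)$ be the supremum of $|\rho(Y_g(L),\phi)|$ over all $\phi$. It is finite by (R2). If $L$ is a knot, $Y_g(L)$ is 0--surgery on the link obtained by summing $g$ copies of the Borromean rings to $L$, each along one component. So in this case, writing $c(L)$ for the crossing number,
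\begin{equation}\label{linear}
C(L,g)\le c_0\,(c(L)+6g).
\end{equation}

Now let $L_0$ be a link with a Seifert surface presented as a disk with $b$ bands, and let $\eta_l$ be a small circle around the $l$th band. To \emph{tie a knot $J$ in that band} is to replace a tubular neighborhood of $\eta_l$ by $X_J$, with the meridian of $J$ glued to the longitude of $\eta_l$ and the longitude of $J$ to its meridian. The Seifert matrix is unchanged. We keep the name $\eta_l$ for the longitude of $\eta_l$. These curves form a basis for the first homology of the complement of the new Seifert surface, so their lifts generate the Alexander module of the new link. We choose one lift of each and denote it by $\eta_l$ too.

Let $T$ be the trefoil whose signature function is nonnegative. The following estimate is proved at the end of the section.

\begin{lemma}\label{estimate}
Let $L$ be obtained from $L_0$ by tying $n_lT$ in the $l$th band, where $n_l\in\zz$. Let $\Sigma$ be a genus $g$ surface for $L$ as above, and let $M\to A$ be a homomorphism to a finite $\Lambda$--module of prime power order. Then
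\[\Bigl|\sum_l n_l\rho_l\Bigr|\le b_1(\Sigma)+C(L_0,g)\]
for some real numbers $\rho_l$ such that $\rho_l=0$ if $\eta_l$ is zero in $A$, and $1\le\rho_l\le2$ otherwise.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
If $V$ is Alexander trivial, all the genera in question vanish. So assume that it is not, and that $\eps<1$. Let $b$ be the size of $V$, and let $K_0$ bound a disk with $b$ bands having Seifert matrix $V$. Put $c=b+c_0(c(K_0)+3b)$, and choose integers $0=N_0<N_1<\cdots$ with
\[N_i\ge 6\cdot2^i\,(c+2bN_{i-1})/\eps.\]
Define $K_i$ by tying $N_iT$ in every band.

Let $K=a_1K_1\#\cdots\#a_mK_m$ and $n=\sum|a_i|$. We first note that
\begin{equation}\label{half}
\ga(K)\ge n/2.
\end{equation}
Indeed, $\det\Psi_V$ lies in some maximal ideal, and modulo this ideal the Alexander module of $K$ has dimension at least $n$. On the other hand, eliminating an Alexander trivial block from a presentation shows that this module is generated by $2\ga(K)$ elements.

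The knot $K$ is obtained from a sum $L_0$ of $n$ copies of $\pm K_0$ by tying knots in $bn$ bands. Say that a band and its curve $\eta_l$ have \emph{level} $i$ if they belong to $a_iK_i$. All bands of level $i$ carry the same knot, $N_iT$ or $-N_iT$. Let $\Sigma$ be a surface for $K$ of genus $g=g_4(K)$. Since $2g\le bn$, inequality \eqref{linear} gives
\[b_1(\Sigma)+C(L_0,g)\le cn.\]

Fix a maximal ideal $\mm$. Let $A_i$ be the quotient of $A(\mm)$ by the submodule generated by the curves of level greater than $i$. Let $s_i$ be the number of curves of level $i$ that are nonzero in $A_i$. Apply Lemma \ref{estimate} to $M\to A_i$. Curves of level greater than $i$ contribute nothing. Those of level $i$ contribute at least $s_iN_i$ in absolute value, and those of lower level at most $2bnN_{i-1}$. Thus
\[s_iN_i\le(c+2bN_{i-1})\,n,\qquad\text{and so}\qquad s_i\le 2^{-i}\eps n/6.\]

By downward induction on the level, the curves counted by the $s_i$ generate the image of $I$ in $A(\mm)$. Their number is at most $e=\lfloor\eps n/6\rfloor$. By \eqref{ar} and Nakayama's lemma, the localization $I_\mm$ is generated by $e$ elements. This holds for every $\mm$.

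If $e=0$ then $I=0$. If $e\ge1$ we use Forster's theorem \cite{fo}: over a Noetherian ring of Krull dimension $d$, a finitely generated module that is locally generated by $e$ elements is generated by $e+d$ elements. Here $d=2$ and $e+2\le3e$. In both cases $I$ is generated by at most $\eps n/2$ elements. Theorem \ref{key} and \eqref{half} now give
\[\ga(K)\le g_4(K)+\eps n/2\le g_4(K)+\eps\,\ga(K).\]
The other inequality is \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\eps<1/b$. Both $\ga(V)$ and $\ga(V\oplus-V)$ are at most $b$, which gives the two equalities. By \eqref{half}, every nontrivial linear combination has positive four--genus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
(a) Start with any disk with bands having Seifert matrix $V$, and let its boundary $L_0$ have $r$ components. Choose an integer $N$ greater than $2g+r-1+C(L_0,g)$ for all $g\le\ga(V)$. Form $L$ by tying $NT$ in every band, and let $\Sigma$ be a surface for $L$ of genus $g_4(L)\le\ga(V)$. By Lemma \ref{estimate}, every $\eta_l$ is zero in every $A(\mm)$. Hence $I=\mm I$ for all $\mm$ by \eqref{ar}, and $I=0$. Theorem \ref{key} gives $\ga(V)\le g_4(L)$.

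(b) All values lie in the stated interval, by \eqref{upper} and Taylor's inequality \cite{ta}; see \cite[Section 1.5]{fl1} for the locally flat case. Taylor also showed that the lower end is attained. To recall how, take a primitive subgroup of largest rank on which $V$ vanishes, and extend a basis of it to a symplectic basis for $V-V^T$. Realize the form by a disk with bands in which the curves of this subgroup's basis form an unlink. Surgery on those curves in $B^4$ shows that the boundary has $g_4=g_T(V)$.

Now perform the construction of (a) on this surface, one band at a time. The last knot has $g_4=\ga(V)$. Two consecutive knots become the same link when the band in which they differ is cut. They are therefore related by a genus one cobordism, and their four--genera differ by at most one. So every intermediate value occurs.
\end{proof}

\begin{proof}[Proof of Lemma \ref{estimate}]
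The maximal metabelian quotient of $\pi_1(W)$ is $M\rtimes\zz$, so we have a homomorphism $\phi\colon\pi_1(W)\to\Gamma=A\rtimes\zz$. The ordinary signature of $W\subset B^4$ is zero. The $L^2$--signature is bounded by the second $L^2$--Betti number, so (R1) and (R3) give
\[|\rho(Y_g(L),\phi)|\le b_1(\Sigma).\]

Put $J_l=n_lT$. The manifold $Y_g(L)$ is obtained from $Y_g(L_0)$ by replacing neighborhoods of the $\eta_l$ with the $X_{J_l}$. The group $\pi_1(X_{J_l})$ is normally generated by $\eta_l$, so $\phi$ maps it into the abelian normal subgroup $A$. Thus $\phi$ factors on $X_{J_l}$ through $H_1(X_{J_l})$, and its image is cyclic of order $d_l$, the order of $\eta_l$ in $A$. In particular $\phi$ kills the longitude of $J_l$, and it induces homomorphisms $\phi_0$ on $\pi_1(Y_g(L_0))$ and $\phi_l$ on $\pi_1(M_{J_l})$. We claim that
\[\rho(Y_g(L),\phi)=\rho(Y_g(L_0),\phi_0)+\sum_l\rho(M_{J_l},\phi_l).\]

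This is the usual satellite formula (compare \cite[Lemma 2.3]{chl}); we include the argument because $\Gamma$ has torsion. Glue each $M_{J_l}\times[0,1]$ to $Y_g(L_0)\times[0,1]$ by identifying the surgery solid torus in $M_{J_l}\times1$ with the neighborhood of $\eta_l\times1$. The result is a cobordism $Z$ over $\Gamma$ between the manifolds on the two sides of the formula. The abelianization map $M_{J_l}\to S^1$ is a homotopy equivalence on the solid torus, and $\phi_l$ factors through it. So the homology of the solid torus injects into that of $M_{J_l}$, with coefficients in any $\Gamma$--module. By the Mayer--Vietoris sequence, $H_2(\partial Z)\to H_2(Z)$ is onto with any such coefficients. Both signatures of $Z$ therefore vanish, and the claim follows from (R1).

By (R4), $\rho(M_{J_l},\phi_l)=n_l\rho_l$, where $\rho_l$ is the average signature of $T$ over the $d_l$th roots of unity. This is zero if $d_l=1$. The signature of $T$ at $e^{2\pi ix}$ lies between $0$ and $2$, and equals $2$ for $1/6<x<5/6$. For $d\ge2$, the number of $d$th roots of unity outside this arc is $2\lfloor d/6\rfloor+1\le d/2$. Hence $1\le\rho_l\le2$ when $d_l\ge2$.
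\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{key}}

Give $\Lambda$ the involution $\bar t=t^{-1}$. By a \emph{form} we mean a $\Lambda$--valued pairing $\psi$ on a finitely generated free module, antilinear in the first variable and linear in the second, such that $\overline{\psi(y,x)}=-t^{-1}\psi(x,y)$. Its matrix satisfies $\Psi^*=-t^{-1}\Psi$, where $*$ denotes conjugate transpose. The form is \emph{unimodular} if $\Psi$ is invertible. Each $\Psi_V$ is a form, and
\[\mathcal H=\begin{pmatrix}0&t\\-1&0\end{pmatrix}=\Psi_{\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)}\]
is a unimodular one. The algebraic part of the proof is the following proposition, proved in Section~\ref{algebra}.

\begin{proposition}\label{corner}
Let $V$ be an integer matrix of size $b$. Suppose that $(\Lambda^b,\Psi_V)$ admits a form--preserving split injection into a unimodular form of rank $b+k$. Then $V$ is S--equivalent to a matrix with an Alexander trivial upper left block and $k$ further rows.
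\end{proposition}

The splitting here is one of modules; it need not be orthogonal.

For a module $B$, let $B^*$ be the module of antilinear maps $B\to\Lambda$. The ring $\Lambda$ is regular, its maximal ideals have height two and finite residue fields, and its finitely generated projective modules are free \cite{sw}. It follows that for finitely generated $B$ the module $B^*$ is free, $\Ext^2(B,\Lambda)$ is finite and $\Ext^3(B,\Lambda)=0$. If $B$ is finite, then $\Hom(B,\Lambda)=\Ext^1(B,\Lambda)=0$.

For the rest of this section homology has coefficients in $\Lambda$ unless others are shown. If $Z$ is a compact 4--manifold with a given infinite cyclic cover, equivariant intersection numbers define a map
\[\mathrm{ev}\colon H_2(Z,\partial Z)\to H_2(Z)^*.\]
By duality and the universal coefficient spectral sequence, its cokernel embeds in $\Ext^2(H_1(Z),\Lambda)$. So the cokernel is finite, and it is zero if $H_1(Z)=0$.

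\begin{proof}[Proof of Theorem \ref{key}]
Let $W$, $M$ and $I$ be as in Section 2. Let $F$ be a Seifert surface for $L$ with Seifert matrix $V$ of size $b$. Regard $B^4$ as one hemisphere of $S^4$, push the interior of $F$ into the other hemisphere, and let $W_F$ be its exterior there.

The infinite cyclic cover of $W_F$ is a chain of 4--balls glued along copies of $F\times[0,1]$. Hence $\pi_1(W_F)=\zz$, $H_1(W_F)=0$, and $P=H_2(W_F)$ is identified with $H_1(F;\zz)\otimes\Lambda$. By the standard computation \cite{ka,ko}, the intersection pairing on $P$ has matrix
\begin{equation}\label{pushed}
(1-t)V+(1-t^{-1})V^T=(t^{-1}-1)\Psi_V.
\end{equation}
We choose the orientation of $S^4$ and the generator $t$ of the deck group so that this holds as written. Neither choice affects the hypothesis.

The closed surface $S=\Sigma\cup F$ has exterior $E=W\cup_{X_L}W_F$. Its boundary is $S\times S^1$, which is covered by $S\times\mathbf R$. We will construct a unimodular form from $E$ and compare it with $\Psi_V$.

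\medskip
\emph{The unimodular form.} Since $H_1(E;\zz)=\zz$, the Wang sequence of the cover shows that $t-1$ maps $H_1(E)$ onto itself. Thus $H_1(E)$ is torsion. The homology of $\partial E$ is also torsion, so by duality only $H_2(E)$ can have positive rank. That rank is $\chi(E)=b+b_1(\Sigma)$.

Next consider the commutative square
\[
\begin{array}{ccc}
H_2(E,\partial E)&\longrightarrow&H_1(\partial E)\\
\downarrow&&\downarrow\\
H_2(E,\partial E;\zz)&\longrightarrow&H_1(\partial E;\zz).
\end{array}
\]
The right map is the inclusion of $H_1(S;\zz)$ in $H_1(S\times S^1;\zz)$. The bottom map is injective too, since its composite with the map to $H_1(S\times D^2;\zz)$ is, after excision, the boundary isomorphism of the pair $(S^4,S\times D^2)$. So the top and left maps have the same kernel. By the sequence of the pair and the Wang sequence, this says that
\begin{equation}\label{divisible}
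\operatorname{im}\bigl(H_2(E)\to H_2(E,\partial E)\bigr)=(t-1)H_2(E,\partial E).
\end{equation}

Let $B$ be $H_2(E)$ modulo its $\Lambda$--torsion, with intersection pairing $\lambda$. By \eqref{divisible}, the pairing $\psi=\lambda/(t^{-1}-1)$ takes values in $\Lambda$, and its adjoint $B\to B^*$ has the same image as $\mathrm{ev}$. Since $\lambda$ is Hermitian, $\psi$ has the symmetry required of a form. The adjoint has finite cokernel, and it is injective because $B$ is torsion free of the same rank as $B^*$.

We may therefore regard $B$ as a submodule of finite index in the free module $U=B^*$. The pairing $\psi$ extends uniquely to a $\qq(t)$--valued pairing on $U$, and $\psi(x,u)=u(x)$ for $x\in B$ and $u\in U$. Because $U/B$ is finite, restriction $U^*\to B^*$ is an isomorphism. Its inverse must send $u$ to $\psi(\,\cdot\,,u)$. Hence $\psi$ is $\Lambda$--valued and unimodular on $U$. By \eqref{pushed}, inclusion induces a form--preserving map
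\[\iota\colon(P,\Psi_V)\to(U,\psi).\]

\medskip
\emph{The failure of $\iota$ to split.} We claim that the cokernel of $\iota^*\colon U^*\to P^*$ is a quotient of $I$. Let
\[q\colon H_2(E,\partial E)\to H_2(E,\partial E\cup W)\cong H_2(W_F,\partial W_F)\]
be the natural map. The image of $\iota^*$ contains that of $\mathrm{ev}\circ q$, and $\mathrm{ev}\colon H_2(W_F,\partial W_F)\to P^*$ is onto. It is therefore enough to show that $\operatorname{coker}q\cong I$.

As with $E$, we have $(t-1)M=M$. Since $M$ is finitely generated, there is an $f\in\Lambda$ such that $(t-1)f$ acts as the identity on $M$. Thus $t-1$ acts invertibly on $M$ and on each of its submodules. It annihilates $H_1(\Sigma\times S^1)$, and $H_0(\Sigma\times S^1)\to H_0(W)$ is an isomorphism, so $M\cong H_1(W,\Sigma\times S^1)$.

By the sequence of the triple $(E,\partial E\cup W,\partial E)$ and excision, $\operatorname{coker}q$ is isomorphic to the image $I'$ of the composite
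\[H_2(W_F,\partial W_F)\to H_1(\partial W_F)\to H_1(\partial W_F,F\times S^1)\cong H_1(X_L,\partial X_L)\to H_1(W,\Sigma\times S^1).\]
The first map is onto because $H_1(W_F)=0$, and so $I\subset I'$. Since $t-1$ annihilates $H_0(\partial X_L)$, it maps $H_1(X_L,\partial X_L)$ into the image of $H_1(X_L)$. Hence $I'=(t-1)I'\subset I$. This proves the claim.

\medskip
\emph{Conclusion.} By the claim, there are linear functionals $f_1,\ldots,f_s$ on $P$ which, together with those pulled back from $U$, generate $\Hom(P,\Lambda)$. Let $v_i$ be the first basis vector of the $i$th summand of $\mathcal H^s$. The $v_i$ span an isotropic submodule, so
\[P\to U\oplus\mathcal H^s,\qquad x\mapsto\Bigl(\iota(x),\ \sum_if_i(x)v_i\Bigr)\]
preserves the forms. Its dual is onto, so it is a split injection. If $L$ has $r$ components, the target has rank
\[b+b_1(\Sigma)+2s=b+2(g+s)+r-1.\]
Proposition \ref{corner} gives $\ga(L)\le g+s$.

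If $\pi_1(W)=\zz$ then $M=0$ and we may take $s=0$. Together with \eqref{upper}, this gives $g_\zz(L)=\ga(L)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{corner}}\label{algebra}

For knots, Trotter \cite{tr} showed that the Blanchfield pairing determines the S--equivalence class. We need a substitute that applies to links, including those with $\det\Psi_V=0$. We obtain it from a symmetric version of Higman's linearization trick.

View a square integer matrix $\Theta$ as a bilinear pairing $\theta$. An \emph{enlargement} of $\Theta$ adds two basis vectors $u,v$, where one of $\theta(u,v)$ and $\theta(v,u)$ is $\pm1$ and all other entries in the row and column of $v$ are zero. S--equivalence, written $\sim$, is generated by enlargement and integral congruence. It is compatible with block sum.

We use two elementary facts about forms. First, a unimodular submodule splits off orthogonally. If it is spanned by part of a basis, the projections of the other basis vectors form a basis for its orthogonal complement, and their Gram matrix is the Schur complement. We call this \emph{eliminating} the submodule; it can be done in stages. Second:

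\medskip\noindent
$(*)$\quad If $\psi(v,v)=0$ and $\psi(v,u)$ is a unit, then $u$ and $v$ span a unimodular plane. Projection away from this plane changes a vector of $v^\perp$ by a multiple of $v$, and so preserves the pairings among such vectors.
\medskip

A \emph{model} for a form with $k\times k$ matrix $\Psi$ is an integer matrix
\[\Theta=\begin{pmatrix}N&B\\C&D\end{pmatrix},\]
with $N$ Alexander trivial (possibly empty) and $D$ of size $k$, such that eliminating the block $\Psi_N$ from $\Psi_\Theta$ leaves $\Psi$. For example, $V$ is a model for $\Psi_V$.

\begin{lemma}\label{unique}
Any two models for the same matrix $\Psi$ are S--equivalent.
\end{lemma}

\begin{proof}
We first show that a model $\Theta$ for $\Psi_V$ is S--equivalent to $V$, by induction on the size of $N$. Here $V$ may be empty. If $N$ is empty then $\Theta=V$, so suppose it is not.

Let $\omega=\Theta-\Theta^T$. Setting $t=1$ shows that $\omega$ is unimodular on the block $N$. By adding integral combinations of the basis vectors of that block to the last $k$ basis vectors, we make the latter $\omega$--orthogonal to the block. This does not change the Schur complement. Now $C=B^T$, and
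\[\Psi_D-\Psi_V=(t-1)^2B^T\Psi_N^{-1}B.\]
The entries on the left are polynomials of degree at most one, so both sides vanish.

We claim that there is a nonzero integer vector $v$ with $B^Tv=0$ and with $Nv=0$ or $N^Tv=0$. If $B=0$, it is enough to note that $\det N=0$; otherwise the unit $\det(tN-N^T)$ would have two nonzero coefficients. If $B$ has a nonzero column $\beta$, write
\[\Psi_N^{-1}\beta=\sum_{j=a}^{a'}w_jt^j,\qquad w_a\ne0\ne w_{a'}.\]
Then $B^Tw_j=0$ for every $j$. In $(tN-N^T)\sum w_jt^j=\beta$, the coefficients of $t^a$ and $t^{a'+1}$ are $-N^Tw_a$ and $Nw_{a'}$. At least one of these two exponents is nonzero, so at least one of these coefficients vanishes. This proves the claim.

Take $v$ primitive. As a vector in the block $N$ it satisfies $\Theta v=0$ or $\Theta^Tv=0$. Choose $u$ in that block with $\omega(u,v)=1$, and complete $u,v$ to a basis of the block by vectors $\omega$--orthogonal to both. Every basis vector $x\ne u$ of $\Theta$ now has $\theta(x,v)=\theta(v,x)=0$. So $\Theta$ is an enlargement of the matrix $\Theta_1$ obtained by deleting $u$ and $v$. By $(*)$, eliminating $\langle u,v\rangle$ from $\Psi_\Theta$ leaves $\Psi_{\Theta_1}$. Thus $\Theta_1$ is a smaller model for $\Psi_V$, and the induction is complete.

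Now let $\Theta$ and $\Theta'$ be models for an arbitrary $\Psi$, and put
\[\Theta''=\begin{pmatrix}N&0&0&B\\0&-N'&0&-B'\\0&0&N'&B'\\C&-C'&C'&D\end{pmatrix}.\]
Eliminating the three Alexander trivial blocks from $\Psi_{\Theta''}$ changes only the lower right block, by $\Psi-\Psi_D$, $\Psi_{D'}-\Psi$ and $\Psi-\Psi_{D'}$ respectively. Eliminating the first two therefore leaves $\Psi_{\Theta'}$, and eliminating the last two leaves $\Psi_\Theta$. By the case already treated, $\Theta'\sim\Theta''\sim\Theta$.
\end{proof}

\begin{lemma}\label{move}
Let $\Theta$ be a model for $\Psi$. Let $G$ be either an integer matrix with $k$ rows, not necessarily square, or a diagonal matrix of powers of $t$. Then $G^*\Psi G$ has a model. If $G$ is invertible, this model is S--equivalent to $\Theta$.
\end{lemma}

\begin{proof}
For an integer matrix, use $(1\oplus G)^T\Theta(1\oplus G)$.

In the diagonal case, multiplying $G$ by $t$ does not change $G^*\Psi G$, so we may assume the exponents are nonnegative. By iteration it is enough to treat $G=\operatorname{diag}(t,1,\ldots,1)$. Let $e_1,\ldots,e_k$ be the last basis vectors of $\Theta$. Add two basis vectors $a$ and $e$ with $\theta(a,e)=\theta(e_1,a)=1$ and all other new entries zero. The result $\Theta'$ is an enlargement of $\Theta$.

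In $\Psi_{\Theta'}$ we have $\psi(a,e)=t$ and $\psi(a,e_1)=-1$, and $a$ is orthogonal to all the other basis vectors, itself included. Eliminate the plane $\langle a,e_1\rangle$. The vector $e$ has the same projection as $e+te_1\in a^\perp$, and $e$ is orthogonal to every basis vector except $a$. By $(*)$, what remains is the Gram matrix of the basis of $\Theta$ with $e_1$ replaced by $te_1$. Eliminating the block $N$ then leaves $G^*\Psi G$. So $\Theta'$ is a model for $G^*\Psi G$, with Alexander trivial block spanned by $a$, $e_1$ and the block $N$, and with remaining basis $e,e_2,\ldots,e_k$.
\end{proof}

\begin{lemma}\label{class}
Every form has a model. Its S--equivalence class $\mathcal S(\Psi)$ depends only on the isometry class of $\Psi$, and does not change when a unimodular form is added to $\Psi$.
\end{lemma}

\begin{proof}
Any matrix $G=\sum_{j=a}^{a'}G_jt^j$ over $\Lambda$ is a product of three matrices of the kinds in Lemma \ref{move}: the block row $(G_a\ \cdots\ G_{a'})$, the block diagonal matrix with blocks $t^j\cdot1$, and a block column of identity matrices. So if $\Psi$ has a model, then so does $G^*\Psi G$ for every $G$.

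Now let $\Psi=\sum\Psi_jt^j$ be any form. Its symmetry says that $\Psi_{1-j}=-\Psi_j^T$. With $Q=\sum_{j\ge1}\Psi_jt^{j-1}$ we get
\[\Psi=tQ-Q^*=\begin{pmatrix}1\\Q\end{pmatrix}^{\!*}\begin{pmatrix}0&t\\-1&0\end{pmatrix}\begin{pmatrix}1\\Q\end{pmatrix},\]
where the blocks have size $k$. The middle matrix is $\Psi_{V'}$ for an integer matrix $V'$. Hence $\Psi$ has a model, and $\mathcal S(\Psi)$ is well defined by Lemma \ref{unique}.

The block sum of two models is, after reordering, a model for the sum of the forms. A model for a unimodular form is itself Alexander trivial. It is therefore also a model for the empty form, and is S--equivalent to the empty matrix. So adding a unimodular form does not change $\mathcal S$.

Finally, let $G$ be invertible over $\Lambda$. We have $K_1(\Lambda)=\{\pm t^j\}$ by \cite{bhs}. After adding copies of $\mathcal H$ to $\Psi$ and an identity block to $G$, we may thus write $G$ as a product of elementary matrices and a matrix $\operatorname{diag}(\pm t^j,1,\ldots,1)$. We may take the off--diagonal entries of the elementary matrices to be monomials. Each is then conjugate to an integral elementary matrix by a diagonal matrix of powers of $t$. Lemma \ref{move} gives $\mathcal S(G^*\Psi G)=\mathcal S(\Psi)$.
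\end{proof}

\begin{proof}[Proof of Proposition \ref{corner}]
Let $P\subset U$ be the given summand of the unimodular form $(U,\psi)$, and let $P'=P^\perp$. Since $U\to P^*$ is onto, $P'$ is a free summand of rank $k$, and $(P')^\perp=P$. Let $\Psi'$ be the form on $P'$. Choose a basis $x_1,\ldots,x_k$ of $P'$ and vectors $y_j\in U$ with $\psi(x_i,y_j)=\delta_{ij}$.

In the orthogonal sum $(U,\psi)\oplus(P',-\Psi')$, the vectors $(x_i,x_i)$ span an isotropic submodule $R$. Together with the $(y_j,0)$ they span a unimodular submodule $U'$ of rank $2k$. We have
\[R^\perp=R\oplus(U')^\perp\qquad\text{and}\qquad R^\perp=\{(u,x):u-x\in P\}=R\oplus(P\oplus0).\]
So $(U')^\perp$ and $P$ are both isometric to $R^\perp/R$, and
\[U\oplus(-\Psi')\cong U'\oplus\Psi_V.\]
By Lemma \ref{class}, $V$ is S--equivalent to any model for $-\Psi'$. Such a model has the required shape.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
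\section{Proof of Theorem \ref{sharp}}

We use Freedman's hyperbolic embedding theorem in the following form; see \cite[Section 2.1]{prt} and \cite{fq}.

\begin{theorem}\label{hyp}
Let $W$ be a connected oriented 4--manifold with solvable fundamental group. Suppose $2h$ classes in $\pi_2(W)$ have equivariant intersection matrix $H=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, with blocks of size $h$. Then $W$ is homeomorphic to $W'\#h(S^2\times S^2)$ for some $W'$.
\end{theorem}

The plan is to lower the genus of a Seifert surface for $2K$ at the cost of adding copies of $S^2\times S^2$ to $B^4$, and then to use further summands of $K$ to remove them. The group that arises is the one used by Friedl and Teichner \cite{ft} to construct slice disks. Earlier results on lowering the genus of multiples of a knot \cite{ba,fl1} rely on Alexander trivial subforms, which cannot help here.

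\begin{proof}[Proof of Theorem \ref{sharp}]
Let $V=\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$. The matrix $\Psi_V$ vanishes modulo the ideal $(3,t+1)$. So the Alexander module of $nK$ needs $2n$ generators, and $\ga(nK)=n$.

\medskip
\emph{A disk in a stabilized ball.} Let $F$ be a genus one Seifert surface for $K$, with simple closed curves $x$ and $y$ that meet once and give the matrix $V$. On $F\natural F$, let $\alpha$ be the connected sum of the two copies of $x$, formed away from the copies of $y$, and let $\beta$ be the first copy of $y$. A neighborhood $F'$ of $\alpha\cup\beta$ has Seifert matrix $V$. Its boundary $K'$ is joined to $2K$ by a genus one cobordism.

The knot $\alpha=x\#x$ has Arf invariant zero. By \cite[Corollary 1.9]{fl2}, such a knot bounds a null--homologous disk $D$ in $Z_0=B^4\#h(S^2\times S^2)$, for some $h$, with $\pi_1(Z_0-D)$ infinite cyclic. Let $s$ be the meridian generating this group. Both $D$ and $F'$ induce the zero framing on $\alpha$.

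Form $Z$ by attaching a collar $S^3\times[0,1]$ to $Z_0$ along $S^3\times1$. Let
\[R=(F'\times[0,1])\cup(D\times[-1,1])\subset Z,\]
where the 2--handle $D\times[-1,1]$ is attached along $\alpha\times1$. Then $R$ is a solid torus with core $\beta$. Its boundary is the union of $F'\times0$ and a disk $\Sigma_0$ bounded by $K'$. The complement $Z-R$ is homotopy equivalent to $Z_0-D$, and the two push--offs of $\beta$ link $\alpha$ once and twice. By van Kampen's theorem,
\[\Gamma=\pi_1(Z-\Sigma_0)=\langle s,t\mid tst^{-1}=s^2\rangle,\]
where $t$ is a suitably oriented meridian of $\Sigma_0$. This group is solvable.

\medskip
\emph{An almost hyperbolic family of spheres.} The maps
\[\pi_2(Z_0-D)\to H_2(Z_0-D;\zz)\to H_2(Z_0;\zz)\]
are onto, the first by Hopf's theorem and the second because $D$ is null--homologous. Lift a standard basis to classes $c_1,\ldots,c_{2h}$. Their intersection matrix over $\zz[s^{\pm1}]$ is Hermitian and equals $H$ at $s=1$. Each diagonal entry is thus an integral combination of the elements $(s^j-1)+(s^{-j}-1)$. Hence the matrix can be written as
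\[H+E+E^*\qquad\text{with }E\text{ divisible by }s-1.\]

Write $H=Q+Q^T$ with $Q$ integral, and replace the $c_i$ by the linear combinations given by the columns of $1-HE$. Using $H^2=1$, the new intersection matrix is $H+E_1+E_1^*$, where
\[E_1=E^*QE-(E+E^*)HE+E^*HEHE.\]
If $E$ is divisible by $(s-1)^j$, then $E_1$ is divisible by $(s-1)^{2j}$. After two such steps we may assume that $E$ is divisible by $(s-1)^3$. We now regard the $c_i$ as classes in $\pi_2(Z-\Sigma_0)$.

\medskip
\emph{Removing the error.} By \eqref{pushed}, the exterior $W_F$ of the pushed--in surface $F$ contains spherical classes, again called $x$ and $y$, with $\lambda(x,x)=\lambda(y,y)=0$. Up to sign and order, $\lambda(x,y)$ and $\lambda(y,x)$ are
\[f=(t^{-1}-1)(2t-1)\qquad\text{and}\qquad\bar f=(t^{-1}-1)(t-2).\]
Let $\mathfrak a$ be the two--sided ideal of $\zz\Gamma$ generated by $f$ and $\bar f$, and compute modulo $\mathfrak a$. From $f-\bar f=0$ we get $t^2=1$, so $s=t^2st^{-2}=s^4$ and $s^3=1$. From $f-2\bar f=0$ we get $3t=3$, so $3s^2=3tst^{-1}=3s$. Therefore
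\[(s-1)^3=(s^3-1)-(3s^2-3s)\in\mathfrak a.\]
It follows that each entry of $E$ is a finite sum of terms $\bar ufv$ and $\bar u\bar fv$, with $u,v\in\zz\Gamma$. Let $m$ be the total number of terms.

Form the boundary connected sum of $(Z,\Sigma_0)$ with $m$ copies of $(B^4,F)$, where $F$ is pushed in. This gives a surface $\Sigma\subset Z$ of genus $m$ bounded by $K'\#mK$. Its exterior $W$ is the union of the exterior of $\Sigma_0$ and $m$ copies of $W_F$, attached along meridional solid tori. Since $\pi_1(W_F)=\zz$, we have $\pi_1(W)=\Gamma$. Spheres from different pieces have zero intersection number.

Treat $\pi_2(W)$ as a right $\zz\Gamma$--module, and assign one copy of $W_F$ to each term of $E$. For a term $\bar ufv$ in position $(i,j)$, add $xu$ to $c_i$ and subtract $yv$ from $c_j$, using the classes $x,y$ of the assigned copy, labeled so that $\lambda(x,y)=f$. For a term $\bar u\bar fv$, interchange $x$ and $y$. The only effect on the intersection matrix is to subtract the term from position $(i,j)$ and its conjugate from position $(j,i)$; this is also true when $i=j$. When all terms have been treated, the intersection matrix is $H$.

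By Theorem \ref{hyp}, $W\cong W'\#h(S^2\times S^2)$. Put $Z'=W'\cup(\Sigma\times D^2)$. Then $Z\cong Z'\#h(S^2\times S^2)$, so $Z'$ is simply connected, with $b_2(Z')=0$ and boundary $S^3$. By Freedman's classification \cite{fq} it is a 4--ball. Hence $g_4(K'\#mK)\le m$. Adding the cobordism from $K'$ to $2K$ gives $g_4((m+2)K)\le m+1$, and therefore $g_4(nK)\le n-1$ for all $n\ge m+2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
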